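# The AF structure of deformed noncommutative toroidal orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\ell=2,3,4,6$, the toroidal orbifold $A_\theta\rtimes\mathbb Z_\ell$ is generated by three or four unitaries of finite order whose product is a scalar. Moving their eigenvalues along the circle smooths the cone points and gives unitary forms of the quantized del Pezzo algebras of Etingof, Oblomkov and Rains. We determine the structure of the resulting universal C\*-algebras. At irrational flux they are all AF, and they are finite dimensional unless every spectrum is still a regular polygon. At flux $a/b$ they are subhomogeneous, and the deformations that remain infinite dimensional have size of order $1/b$. Thus the irrational toroidal orbifolds account for all infinite dimensional irreducible unitary representations of the generalized double affine Hecke algebras of rank one.

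## §1. INTRODUCTION

Write $e(t)=e^{2\pi it}$, and let $A_\theta$ be the rotation algebra, with unitary generators satisfying $VU=e(\theta)UV$. The cyclic subgroups of $SL_2(\mathbb Z)$ of orders $\ell=2,3,4,6$ act on $A_\theta$, the one of order four through the Fourier transform. For irrational $\theta$ the crossed products are AF. This was proved by Bratteli and Kishimoto [5] for $\ell=2$, by Walters [19] for $\ell=4$ and a dense $G_\delta$ of $\theta$, and by Echterhoff, Lück, Phillips and Walters [6] in general.

The classical orbifold $\mathbb T^2/\mathbb Z_\ell$ is a sphere with $m$ cone points, of orders
$$(d_1,\dots,d_m)=(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6)\tag{1.1}$$
respectively. Correspondingly, $A_\theta\rtimes\mathbb Z_\ell$ is generated by unitaries $T_1,\dots,T_m$ with $T_i^{d_i}=1$ and scalar product. Etingof, Oblomkov and Rains [7] deformed these relations by moving the eigenvalues of the $T_i$. Their generalized double affine Hecke algebras form a flat family which quantizes del Pezzo surfaces, and the orbifold is a singular member of it. We ask what happens to the AF structure in this family.

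Fix a signature from (1.1), sets $\Lambda_i\subset\mathbb T$ with $d_i$ elements, and $\lambda\in\mathbb T$. Let $B=B(\Lambda,\lambda)$ be the universal unital C\*-algebra, possibly zero, generated by unitaries subject to
$$\operatorname{sp}(T_i)\subseteq\Lambda_i,\qquad T_1T_2\cdots T_m=\lambda.\tag{1.2}$$
List $\Lambda_i$ as $\{e(w_{ij})\}$ with $0\le w_{i0}<\dots<w_{i,d_i-1}<1$. Define real numbers $c_i,\eta_{ij}$, and $s$ modulo $1$, by
$$w_{ij}=\frac j{d_i}+c_i+\eta_{ij},\qquad\sum_j\eta_{ij}=0,\qquad\lambda=e\Big(s+\sum_ic_i\Big).\tag{1.3}$$
We call $s$ the *flux* and $\eta$ the *deformation*. Note that $\eta=0$ exactly when every $\Lambda_i$ is a regular polygon. The vector $\eta$ lies in the Euclidean space
$$\mathcal E=\Big\{(x_{ij}):\sum_jx_{ij}=0\text{ for all }i\Big\},$$
whose dimension $r=\sum_i(d_i-1)$ is $4,6,7,8$ in the four cases.

**Theorem 1.1.** *There is an absolute constant $C$ such that the following hold for all $\Lambda$ and $\lambda$.*

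1. *If $\eta=0$, then $B\cong A_\theta\rtimes\mathbb Z_\ell$ with $\theta=\ell s$.*
2. *Let $\eta\ne0$. If $s$ is irrational, or if $s=a/b$ in lowest terms and $b\|\eta\|>C$, then $B$ is a direct sum of at most $r$ matrix algebras (possibly none).*
3. *If $s=a/b$ in lowest terms, then $B$ is subhomogeneous. It is infinite dimensional whenever $b\|\eta\|<1/(\ell\sqrt2)$.*

The main assertion is (2), and the second part of (3) shows that its threshold has the right order. Part (1) and the subhomogeneity come from [7].

Earlier work on (1.2) in Hilbert space concerned special spectra. Halmos and Kakutani [9] showed that every scalar is a product of four symmetries. Albeverio and Rabanovich [2] showed that only countably many scalars are products of four unitaries with spectrum in $\{1,e^{i\alpha}\}$, when $e^{i\alpha}\neq-1$. Livins'kyi and Radchenko [13] classified the solutions with $T_i^{d_i}=1$ when $\lambda$ is a root of unity. For the additive analogue, with a sum of self-adjoint operators, Ostrovs'kyi and Samoilenko [15] proved that every irreducible solution is finite dimensional. Theorem 1.1 covers arbitrary spectra in all four signatures.

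Combining it with [6] gives the following.

**Theorem 1.2.** *If $s$ is irrational, then $B$ is an AF-algebra for every choice of spectra. For all parameters, $B$ is nuclear and satisfies the Universal Coefficient Theorem.*

Two outside results carry part of the proof of Theorem 1.1: the growth and polynomial identity theorems of [7], and the Mehta–Seshadri correspondence [14]. Deriving eigenvalue inequalities from stability is an idea of Klyachko [11], developed for unitary matrices by Agnihotri and Woodward [1] and by Belkale [3]. The geometry behind our test bundles is that of the tubular curves of Lenzing and Meltzer [12], which Polishchuk [16] related to toroidal orbifolds. Our argument applies stability to finite sections of an infinite dimensional representation, and tests these sections against the rational orbifolds whose flux approximates $s$.

**Corollary 1.3.** *Let $T_1,\dots,T_m$ be unitaries acting irreducibly on an infinite dimensional Hilbert space. Suppose that their product is a scalar and that $T_i$ has at most $d_i$ spectral values. Then each $T_i^{d_i}$ is a scalar, and $C^*(T_1,\dots,T_m)\cong A_\theta\rtimes\mathbb Z_\ell$ for some irrational $\theta$.*

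**Corollary 1.4.** *If $\eta\ne0$, the scalars $\lambda$ for which (1.2) has a solution on a nonzero Hilbert space form a countable closed set with finitely many accumulation points. Each accumulation point has flux $a/b$ with $b\le C/\|\eta\|$.*

When $\eta=0$ every scalar occurs. So smoothing a cone point, however slightly, quantizes the flux. Compare Hawkins' obstruction to quantizing the round sphere [10].

The sections are arranged as follows.

- *Section 2:* the undeformed algebra is identified, and the results needed from [7] are stated.
- *Section 3:* a dimension count bounds the eigenvalue multiplicities of matrix solutions.
- *Section 4:* $B$ is shown to be finite dimensional unless $\lambda$ is "balanced".
- *Section 5:* the framework of parabolic bundles is set up.
- *Section 6:* test representations are produced at every rational flux.
- *Section 7:* a balanced scalar is shown to satisfy a Diophantine inequality.
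- *Section 8:* the theorems and corollaries are proved.

In all four signatures each $d_i$ divides $\ell$, and
$$\sum_i(1-1/d_i)=2.\tag{1.4}$$

## §2. THE UNDEFORMED ALGEBRA

Let $B_0(\lambda)$ be the algebra defined by $T_i^{d_i}=1$ and $T_1\cdots T_m=\lambda$. If $\eta=0$, multiplying $T_i$ by $e(-c_i)$ identifies $B$ with $B_0(e(s))$.

**Proposition 2.1.** $B_0(e(s))\cong A_{\ell s}\rtimes\mathbb Z_\ell$.

*Proof.* Put $\lambda=e(s)$. We change generators and eliminate one $T_i$ by the product relation. In each case $W^\ell=1$ and $\sigma=\operatorname{Ad}W$. For $\ell>2$ we put $V=\sigma(U)$. Write $K=UV^{-1}U^{-1}V$.

*Case $\ell=2$.* Put $T_1=UW$, $T_2=W$, $T_3=WV$. The relations $T_1^2=T_3^2=1$ say that $\sigma(U)=U^{-1}$ and $\sigma(V)=V^{-1}$. Then $T_4^2=1$ says that $(UWV)^2=K=\lambda^2$.

*Case $\ell=3$.* Put $T_1=UW$, $T_2=W$. The relation $T_1^3=1$ says that $\sigma(V)=V^{-1}U^{-1}$. Then $T_3^3=1$ says that $(UW^2)^3=K=\lambda^3$.

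*Case $\ell=4$.* Put $T_1=UW^2$, $T_2=W$. The relation $T_1^2=1$ says that $\sigma(V)=U^{-1}$. Then $T_3^4=1$ says that $(UW^3)^4=K=\lambda^4$.

*Case $\ell=6$.* Put $T_1=UW^3$, $T_3=W$. The relation $T_1^2=1$ says that $\sigma^3(U)=U^{-1}$. Then $T_2=\lambda UW^2$, and $T_2^3=1$ says that $\sigma(V)=\lambda^{-3}U^{-1}V$. Given the latter, $\sigma^3(U)=U^{-1}$ is equivalent to $K=\lambda^6$.

The relation $K=\lambda^\ell$ is $VU=\lambda^\ell UV$, so in each case we have obtained the presentation of $A_{\ell s}\rtimes_\sigma\mathbb Z_\ell$. Up to scalar factors, $\sigma$ is given by a matrix $M\in SL_2(\mathbb Z)$ of order $\ell$. As $\det(1-M)\ne0$, a gauge automorphism conjugates $\sigma$ to the canonical automorphism attached to $M$. ∎

In particular, $B_0(e(p/q))$ is infinite dimensional and its irreducible representations have dimension at most $\ell q$.

For general $\eta$, let $\mathcal H$ be the complex algebra with generators $T_i$ and relations
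$$\prod_j\big(T_i-e(j/d_i+\eta_{ij})\big)=0,\qquad T_1\cdots T_m=e(s).$$
After the same rescaling of the generators, $\mathcal H$ maps onto a dense \*-subalgebra of $B$.

**Theorem 2.2** (Etingof–Oblomkov–Rains [7, Corollary 5.2 and §5.3]). *The algebra $\mathcal H$ has Gelfand–Kirillov dimension two. If $s$ is rational, it satisfies a polynomial identity.*

From the first statement we use only that the words of length at most $k$ span a space whose dimension is bounded by a polynomial in $k$. The second implies that $B$ is subhomogeneous for rational $s$, since a multilinear identity passes to the strong closure of the image of any irreducible representation.

## §3. A DIMENSION COUNT

A *matrix tuple* is a family $S=(S_1,\dots,S_m)$ of unitaries on a space of finite dimension $N\ge1$, with $\operatorname{sp}(S_i)\subseteq\Lambda_i$. Let $N_{ij}$ be the multiplicity of the eigenvalue $e(w_{ij})$ of $S_i$, and define
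$$v(S)=(N_{ij}-N/d_i)\in\mathcal E.$$
This vector is additive under direct sums. We call $S$ a *matrix solution* for $\lambda$ if $S_1\cdots S_m=\lambda$.

The next lemma is the unitary case of Scott's inequality [17].

**Lemma 3.1.** *Let $R_1,\dots,R_k$ be unitaries on a finite dimensional space $Y$ with $R_1\cdots R_k=1$, and let $Y_0$ be their common fixed space. Then*
$$\sum_i\operatorname{rank}(R_i-1)\ge2(\dim Y-\dim Y_0).$$

*Proof.* Consider the maps $Y\to\bigoplus_i(R_i-1)Y\to Y$ given by
$$y\mapsto((R_i-1)y)_i,\qquad(y_i)\mapsto\sum_iR_1\cdots R_{i-1}y_i.$$
Their composite telescopes to zero, and the first has kernel $Y_0$. A vector $y$ is orthogonal to the range of the second exactly when $(R_i^*-1)R_{i-1}^*\cdots R_1^*y=0$ for all $i$. By induction on $i$, this means $y\in Y_0$. So both maps have rank $\dim Y-\dim Y_0$. ∎

**Lemma 3.2.** (a) *If $S$ is a matrix tuple with commutant $S'$, and $\rho=\operatorname{rank}(S_1\cdots S_m-\lambda)$, then*
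$$\|v(S)\|^2\le2\dim S'+2N\rho.$$
(b) *An irreducible matrix solution has $\|v(S)\|^2\le2$. Inequivalent irreducible matrix solutions $S,\tilde S$ for the same $\lambda$ satisfy $\langle v(S),v(\tilde S)\rangle\le0$.*

*Proof.* For two matrix tuples, put $R_i(X)=S_iX\tilde S_i^*$ on the space of $N\times\tilde N$ matrices. By (1.4),
$$\sum_{i=1}^m\operatorname{rank}(R_i-1)=\sum_i\Big(N\tilde N-\sum_jN_{ij}\tilde N_{ij}\Big)=2N\tilde N-\langle v(S),v(\tilde S)\rangle.$$
For (a), take $\tilde S=S$ and adjoin $R_{m+1}=\operatorname{Ad}(S_1\cdots S_m)^{-1}$. The fixed space of $R_{m+1}$ has dimension at least $(N-\rho)^2$, so $\operatorname{rank}(R_{m+1}-1)\le2N\rho$. Now apply Lemma 3.1.

The first part of (b) is a case of (a). In the second part, $R_1\cdots R_m=1$ and there are no nonzero fixed vectors, so Lemma 3.1 applies again. ∎

## §4. BALANCED SCALARS

Call $\lambda$ *balanced* (for $\Lambda$) if there are matrix tuples $S^{(k)}$, of dimensions $N_k$, and scalars $\lambda_k\to\lambda$ in $\mathbb T$, such that
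$$\frac{\operatorname{rank}\big(S^{(k)}_1\cdots S^{(k)}_m-\lambda_k\big)}{N_k}\to0,\qquad\frac{v(S^{(k)})}{N_k}\to0.\tag{4.1}$$
Constant sequences are allowed, so $\lambda$ is balanced if it has a matrix solution with $v=0$.

**Proposition 4.1.** *If (1.2) has a solution on a nonzero Hilbert space $H$ with no nonzero finite dimensional invariant subspace, then $\lambda$ is balanced.*

*Proof.* Fix $0\ne\xi\in H$. Let $H_k$ be the span of the words of length at most $k$ in $T_1,\dots,T_m$ applied to $\xi$, and put $F=H_{k+m+\ell}$. By Theorem 2.2, $\dim H_k$ is polynomially bounded. We may therefore let $k\to\infty$ along a sequence for which $\dim H_k/\dim F\to1$. Write $N=\dim F$.

The space
$$F_i=\sum_{j<d_i}T_i^jH_{k+m}$$
lies in $F$. It is finite dimensional and invariant under $T_i$, so it reduces $T_i$. Define $S_i$ on $F$ to be $T_i$ on $F_i$, and the scalar $e(w_{i0})$ on $F\ominus F_i$. Then $S$ is a matrix tuple. Since $S_i=T_i$ on $H_{k+m}$, we have $S_1\cdots S_m=\lambda$ on $H_k$. Hence $\operatorname{rank}(S_1\cdots S_m-\lambda)=o(N)$.

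Extend operators on $F$ by zero to $H$, and let $P$ be the projection onto $H_k$. Because $H_k\subseteq F_i$, we have $S_iP=T_iP$ and $S_i^*P=T_i^*P$. Suppose that $X\in S'$ and $X=PXP$. Then
$$T_iX=S_iX=XS_i=XT_i.$$
The range of $X$ is thus a finite dimensional invariant subspace, and $X=0$. It follows that
$$\dim S'\le N^2-(\dim H_k)^2=o(N^2).$$
Lemma 3.2(a) now gives $v(S)=o(N)$. ∎

**Proposition 4.2.** *If $\lambda$ is not balanced, then $B$ is a direct sum of at most $r$ matrix algebras.*

*Proof.* In any representation of $B$, the orthogonal complement of all the finite dimensional invariant subspaces is zero, by Proposition 4.1. So every representation is a direct sum of irreducible matrix solutions. It suffices to show that the vectors $v(S)$, one for each equivalence class of these, are linearly independent in $\mathcal E$.

The vectors are rational, so a dependence could be written
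$$\sum_{S\in I}a_Sv(S)=\sum_{S\in J}a_Sv(S),$$
with positive integers $a_S$ and disjoint finite sets $I,J$, not both empty. If $u$ is the common value, Lemma 3.2(b) gives $\langle u,u\rangle\le0$, so $u=0$. A nonempty side then defines a direct sum of matrix solutions with $v=0$. This makes $\lambda$ balanced, a contradiction. ∎

## §5. THE PARABOLIC FRAMEWORK

Fix distinct points $x_0,x_1,\dots,x_m\in\mathbb P^1$. A *parabolic bundle* will mean a holomorphic vector bundle $E$ on $\mathbb P^1$ with flags
$$E_{x_i}=E_{i0}\supseteq E_{i1}\supseteq\dots\supseteq E_{id_i}=0\qquad(1\le i\le m).$$
Morphisms are bundle maps preserving the flags, and $\hom(G,E)$ is the dimension of the space of morphisms. Subbundles and quotient bundles carry the induced flags. Put
$$N_{ij}(E)=\dim E_{ij}/E_{i,j+1},\qquad v(E)=\big(N_{ij}(E)-\operatorname{rk}E/d_i\big).$$

We compare two degrees on this one category:
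$$\deg_wE=\deg E+\sum_{i,j}w_{ij}N_{ij}(E),\qquad\deg_0E=\deg E+\sum_{i,j}\frac j{d_i}N_{ij}(E).$$
Dividing by the rank gives slopes $\mu_w$ and $\mu_0$. A bundle is *$w$-semistable* if no subbundle has larger $\mu_w$, and *$w$-stable* if every proper nonzero subbundle has smaller $\mu_w$. The terms $0$-semistable and $0$-stable refer to $\mu_0$. If $t=s+\sum_ic_i$, then (1.3) gives
$$\deg_wE-t\operatorname{rk}E=\deg_0E-s\operatorname{rk}E+\langle\eta,v(E)\rangle.\tag{5.1}$$

We use the following standard properties of either degree (see [14]).

- It is additive over a subbundle and its quotient.
- It does not decrease along a morphism that is an isomorphism at the generic point.
- A direct sum of copies of a semistable bundle is semistable.
- Every bundle has a filtration by subbundles whose successive quotients are stable and have nonincreasing slopes. The first term has the largest slope of any subbundle.

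Preserving the flags at $x_i$ imposes $\sum_{j>h}N_{ij}(G)N_{ih}(E)$ linear conditions on a bundle map $G\to E$. Riemann–Roch therefore gives
$$\hom(G,E)\ge\operatorname{rk}G\operatorname{rk}E+\operatorname{rk}G\deg E-\operatorname{rk}E\deg G-\sum_i\sum_{j>h}N_{ij}(G)N_{ih}(E).\tag{5.2}$$

In the next statement there is also a weighted flag at $x_0$. The *parabolic degree* is the degree plus the sum of all weights, counted with multiplicity.

**Theorem 5.1** (Mehta–Seshadri [14]; see [4], [18] for the form used here). *Let $S_0,\dots,S_m$ be $N\times N$ unitaries with $S_0S_1\cdots S_m=1$. They determine a rank $N$ bundle on $\mathbb P^1$ with weighted flags at $x_0,\dots,x_m$. Its weights at $x_i$ are the $\alpha\in[0,1)$ for which $e(\alpha)$ is an eigenvalue of $S_i$, with the same multiplicities. Its parabolic degree is zero, and every subbundle has parabolic degree at most zero. The construction is a bijection from equivalence classes of irreducible tuples onto isomorphism classes of stable bundles of parabolic degree zero.*

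Take $S_0$ to be a scalar, and tensor with a line bundle to adjust the degree by an integer. For every real $t$ this gives a bijection
$$\{\text{irreducible matrix solutions for }e(t)\}\longleftrightarrow\{w\text{-stable bundles with }\mu_w=t\}\tag{5.3}$$
on equivalence classes, preserving $N$ and the $N_{ij}$. The same holds for the undeformed relations and $0$-stable bundles.

## §6. TEST REPRESENTATIONS

The matrix solutions of the undeformed relations detect every direction in $\mathcal E$, uniformly in the flux.

**Proposition 6.1.** *There is a constant $\kappa>0$ with the following property. For every rational $p/q$ and every $\eta\in\mathcal E$, there is a $0$-stable bundle $E$ with*
$$\mu_0(E)=p/q,\qquad\operatorname{rk}E\le\ell q,\qquad\langle\eta,v(E)\rangle\ge\kappa\|\eta\|.$$

*Proof.* By (5.3) we may work with irreducible representations of $B_0(\lambda)$, where $\lambda=e(p/q)$. Their dimensions are at most $\ell q$. We first show that if $\eta\ne0$, then one of them has $\langle\eta,v\rangle>0$.

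Let $\tilde\Gamma$ be the group generated by the $T_i$ in $B_0(\lambda)$, and let $Z=\langle\lambda\rangle$. By Section 2, $\tilde\Gamma$ is virtually abelian, and
$$\Gamma=\tilde\Gamma/Z=\langle t_1,\dots,t_m\mid t_i^{d_i}=1,\ t_1\cdots t_m=1\rangle$$
is the plane crystallographic group of the given signature. The $t_i$ are rotations about points in distinct $\Gamma$-orbits, and each generates the stabilizer of its centre.

Put $X=\{1\}\cup\{T_i^k:1\le i\le m,\ 1\le k<d_i\}$. The elements $\zeta x$, with $\zeta\in Z$ and $x\in X$, are pairwise nonconjugate in $\tilde\Gamma$. Indeed, suppose that $g$ conjugates $\zeta T_i^k$ to $\zeta'T_{i'}^{k'}$. The image of $g$ carries the centre of $t_i$ to that of $t_{i'}$. Thus $i=i'$ and $g$ is a scalar times a power of $T_i$, which forces $k=k'$ and $\zeta=\zeta'$. The elements of $Z$ are central, so each is conjugate only to itself.

Polycyclic-by-finite groups are conjugacy separable [8]. Hence these finitely many elements remain pairwise nonconjugate in some finite quotient $\bar\Gamma$. Let $\Pi$ be the set of irreducible representations of $\bar\Gamma$ in which each $\zeta\in Z$ acts as the scalar $\zeta$. Each $\pi\in\Pi$ is an irreducible representation of $B_0(\lambda)$. For $x,y\in X$,
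$$\sum_{\pi\in\Pi}\chi_\pi(x)\overline{\chi_\pi(y)}=\frac1{|Z|}\sum_{\zeta\in Z}\bar\zeta\sum_{\pi\in\operatorname{Irr}\bar\Gamma}\chi_\pi(\zeta x)\overline{\chi_\pi(y)}.$$
By column orthogonality, this is positive for $x=y$ and zero otherwise. So the functions $\pi\mapsto\chi_\pi(x)$ on $\Pi$, for $x\in X$, are nonzero and mutually orthogonal.

Let $P_{ij}$ be the spectral projection of $T_i$ for the eigenvalue $e(j/d_i)$. Since $\sum_j\eta_{ij}=0$,
$$\sum_{i,j}\eta_{ij}P_{ij}=\sum_i\sum_{k=1}^{d_i-1}\gamma_{ik}T_i^k,$$
and the $\gamma_{ik}$ are not all zero. The trace of this element in $\pi$ is $\langle\eta,v(\pi)\rangle$. As a function on $\Pi$ it is therefore real, nonzero, and orthogonal to the positive function $\chi_\pi(1)$. So it takes a positive value.

It remains to make the bound uniform. By Lemma 3.2(b), the vectors $v(\pi)$ of all irreducible representations, at all rational fluxes, lie in the finite set of vectors of norm at most $\sqrt2$ with entries in $\ell^{-1}\mathbb Z$. Thus only finitely many sets $\{v(\pi)\}$ occur as $p/q$ varies. For each of them, $\max_\pi\langle\eta,v(\pi)\rangle$ is continuous and positive on the unit sphere of $\mathcal E$. Take $\kappa$ to be the least of the finitely many minima. ∎

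## §7. A DIOPHANTINE INEQUALITY

Put $C=\ell/\kappa$. As there are only four signatures, we may enlarge it to an absolute constant.

**Theorem 7.1.** *If $\lambda$ is balanced, then*
$$\|\eta\|\le C\,(qs-p)\qquad\text{for all integers }p,\ q\ge1\text{ with }p/q<s.$$

The statement does not depend on the real representative of $s$. We choose one in the course of the following construction.

Take $S^{(k)}$ and $\lambda_k$ as in (4.1), and let $\rho_k$ be the rank appearing there. Write $\lambda_k=e(t_k)$ with $-1<t_k\le0$. After passing to a subsequence, $t_k\to t$. Put $s=t-\sum_ic_i$.

Apply Theorem 5.1 with $S_0=(S^{(k)}_1\cdots S^{(k)}_m)^{-1}$, and then forget the flag at $x_0$. This gives a parabolic bundle $\mathcal V_k$ of rank $N_k$. All but $\rho_k$ of its weights at $x_0$ were equal to $-t_k$. The weight multiplicities of a subbundle $\mathcal S$ are at most those of $\mathcal V_k$, so the weights of $\mathcal S$ at $x_0$ sum to $-t_k\operatorname{rk}\mathcal S$ with an error of at most $\rho_k$. Since all weights are nonnegative, Theorem 5.1 yields
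$$\deg\mathcal S\le0,\qquad\deg_w\mathcal S\le t_k\operatorname{rk}\mathcal S+\rho_k,\qquad|\deg_w\mathcal V_k-t_kN_k|\le\rho_k.\tag{7.1}$$

**Lemma 7.2.** *If $G$ is $w$-semistable and $\mu_w(G)>t$, then $\hom(G,\mathcal V_k)/N_k\to0$.*

*Proof.* Let $\mathcal S_k$ be the smallest subbundle of $\mathcal V_k$ containing the images of all morphisms from $G$. Some morphism from a direct sum of copies of $G$ to $\mathcal S_k$ is generically surjective. By semistability,
$$\deg_w\mathcal S_k\ge\mu_w(G)\operatorname{rk}\mathcal S_k.$$
With (7.1) this gives $(\mu_w(G)-t_k)\operatorname{rk}\mathcal S_k\le\rho_k$. Hence $\operatorname{rk}\mathcal S_k/N_k\to0$.

As a vector bundle, $\mathcal S_k$ is a sum of line bundles, and by (7.1) each has degree at most zero. Therefore
$$\hom(G,\mathcal V_k)=\hom(G,\mathcal S_k)\le h^0(G^\vee)\operatorname{rk}\mathcal S_k.\qquad∎$$

**Lemma 7.3.** *For every parabolic bundle $G$,*
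$$\liminf_k\frac{\hom(G,\mathcal V_k)}{N_k}\ge s\operatorname{rk}G-\deg_0G.$$

*Proof.* By (4.1), $N_{ih}(\mathcal V_k)/N_k\to1/d_i$. By (5.1) and (7.1), $\deg_0\mathcal V_k/N_k\to s$. Using (1.4), we get
$$\frac{\deg\mathcal V_k}{N_k}\to s-\sum_i\frac{d_i-1}{2d_i}=s-1.$$
Divide (5.2), with $E=\mathcal V_k$, by $N_k$. The right side converges to
$$\operatorname{rk}G+(s-1)\operatorname{rk}G-\deg G-\sum_{i,j}\frac j{d_i}N_{ij}(G)=s\operatorname{rk}G-\deg_0G.\qquad∎$$

*Proof of Theorem 7.1.* Let $p/q<s$, and take the bundle $E$ of Proposition 6.1. Let $G\subseteq E$ be a nonzero subbundle with $\mu_w(G)$ maximal. Then $G$ is $w$-semistable. As $E$ is $0$-stable, $\mu_0(G)\le p/q<s$.

By Lemma 7.3, $\hom(G,\mathcal V_k)/N_k$ does not tend to zero. Lemma 7.2 then forces $\mu_w(G)\le t$, and so $\mu_w(E)\le t$. Now (5.1) gives
$$\kappa\|\eta\|\le\langle\eta,v(E)\rangle\le(s-p/q)\operatorname{rk}E\le\ell\,(qs-p).\qquad∎$$

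**Corollary 7.4.** *If $\eta\ne0$ and $\lambda$ is balanced, then $s=a/b$ in lowest terms with $b\|\eta\|\le C$. In particular, only finitely many scalars are balanced.*

*Proof.* For irrational $s$, the positive numbers $qs-p$ can be made arbitrarily small, which Theorem 7.1 forbids. For $s=a/b$, choose $p$ and $q\ge1$ with $qa-pb=1$. Then $qs-p=1/b$. ∎

## §8. THE AF STRUCTURE OF $B(\Lambda,\lambda)$

*Proof of Theorem 1.1.* Part (1) is Proposition 2.1. Under the hypotheses of (2), the scalar $\lambda$ is not balanced by Corollary 7.4, so Proposition 4.2 applies. The subhomogeneity in (3) was noted after Theorem 2.2.

Suppose finally that $s=a/b$ and $\sqrt2\,\|\eta\|<1/(\ell b)$. Put $t=s+\sum_ic_i$. The algebra $B_0(e(s))$ is subhomogeneous and infinite dimensional, so it has infinitely many inequivalent irreducible representations. By Lemma 3.2(b), those with $v\ne0$ have distinct vectors $v$, and these lie in a finite set. Hence (5.3) provides infinitely many nonisomorphic $0$-stable bundles $E$ with $\mu_0(E)=s$ and $v(E)=0$. By (5.1), each has $\mu_w(E)=t$.

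We claim that each such $E$ is $w$-stable. Let $G$ be a proper nonzero subbundle, and filter it with $0$-stable quotients $G_1,G_2,\dots$ of nonincreasing $\mu_0$. Since $G_1$ is a proper subbundle of $E$, all these slopes are less than $s$. Also $\deg_0G_h\in\ell^{-1}\mathbb Z$, so
$$\deg_0G_h-s\operatorname{rk}G_h\le-\frac1{\ell b}.$$
By (5.3) and Lemma 3.2(b), $\|v(G_h)\|\le\sqrt2$. Therefore (5.1) gives
$$\deg_wG_h-t\operatorname{rk}G_h\le-\frac1{\ell b}+\sqrt2\,\|\eta\|<0.$$
Summing over $h$ proves the claim. By (5.3), $B$ has infinitely many inequivalent irreducible representations, so it is infinite dimensional. ∎

For irrational $\theta$ and $\ell=2,3,4,6$, the theorem of [6] states that $A_\theta\rtimes\mathbb Z_\ell$ is a simple AF-algebra.

*Proof of Theorem 1.2.* Let $s$ be irrational. If $\eta=0$, then $B$ is AF by Theorem 1.1(1) and [6]. If $\eta\neq0$, it is finite dimensional by Theorem 1.1(2). For rational $s$ it is separable and of type I. In every case it is nuclear and satisfies the UCT. ∎

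*Proof of Corollary 1.3.* Suppose that the spectrum of some $T_i$ is not a regular $d_i$-gon. We can then enlarge the spectra to sets $\Lambda_i$ of size $d_i$ with $\eta\ne0$. By Theorem 1.1(2) and (3), every irreducible representation of $B$ is finite dimensional, a contradiction.

So $\eta=0$, and each $T_i^{d_i}$ is a scalar. The flux is irrational by Theorem 1.1(3). The $T_i$ thus generate a nonzero quotient of the simple algebra $A_{\ell s}\rtimes\mathbb Z_\ell$. ∎

*Proof of Corollary 1.4.* Let $\Sigma$ be the set of scalars in question. If $\lambda_k\in\Sigma$ and $\lambda_k\to\lambda$, a sequence of solutions defines a solution for $\lambda$ in a C\*-ultraproduct. So $\Sigma$ is closed.

Suppose that the $\lambda_k$ are distinct. By Corollary 7.4 we may assume that none is balanced. By Proposition 4.2, each has an irreducible matrix solution $S^{(k)}$, of dimension $N_k$ say. Taking determinants shows that only finitely many scalars have a matrix solution of a given dimension, so $N_k\to\infty$. Since $\|v(S^{(k)})\|\le\sqrt2$, the limit $\lambda$ is balanced.

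Corollary 7.4 now gives the assertions about accumulation points, and a subset of $\mathbb T$ with finitely many accumulation points is countable. ∎

**Remark.** At the orbifold point itself we have relied on [6] for the AF property. Two larger questions are not settled here. One is whether crossed products by arbitrary finite group actions preserve the UCT for nuclear algebras, of which Theorem 9.4 of [19] is a special case. The other is the structure of (1.2) in hyperbolic signatures, where both the growth bound and the identity (1.4) fail.
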